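# Stochastic Fast Gradient Methods with Optimal Adaptation to Smoothness and Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Accelerated methods for stochastic composite convex optimization are usually tuned with the smoothness constant $L$, the distance $D$ to a solution, and the iteration limit. Ji and Lan recently dispensed with $L$ and the iteration limit on unbounded domains. Their result needs function values and a cocoercivity condition on the samples, and its sample complexity grows like $D^4$. We give a method that needs none of the three parameters, uses only stochastic gradients of bounded variance, and allows non-Euclidean norms. Given a variance bound $\sigma^2$ and any lower estimate $r$ of $D$, it reaches expected error $\varepsilon$ within $\mathcal O(\sqrt{LD^2/\varepsilon})$ iterations and $\mathcal O(\sqrt{LD^2/\varepsilon}+\sigma^2D^2\log(2D/r)/\varepsilon^2)$ oracle calls, up to additive lower-order terms. Neither the logarithm nor the variance information can be dropped from this guarantee. A variant with no variance information still attains the orders $\varepsilon^{-1/2}$ and $\varepsilon^{-2}$.

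## 1 Introduction

Consider the problem
$$\Psi^*:=\min_{x\in X}\{\Psi(x):=f(x)+h(x)\}.\tag{1.1}$$
The set $X\subseteq\mathbb R^d$ is closed, convex and possibly unbounded, the functions $f,h:X\to\mathbb R$ are closed and convex, and a minimizer $x^*$ exists. We can take proximal steps with $h$, whereas $f$ is seen only through unbiased stochastic gradients of variance at most $\sigma^2$. For a starting point $x_0\in X$ and a user-chosen $r>0$, put
$$D:=\max\{r,\|x^*-x_0\|\},\qquad \ell:=1+\log_2(D/r),\qquad \Delta_0:=\Psi(x_0)-\Psi^*.$$
For the moment, let the norm be Euclidean and let $\nabla f$ be $L$-Lipschitz.

When $L$, $\sigma$ and $D$ are known, Lan's accelerated stochastic approximation [15] attains expected error $\varepsilon$ with $\mathcal O(\sqrt{LD^2/\varepsilon}+\sigma^2D^2/\varepsilon^2)$ oracle calls, which is optimal [19]. Mini-batches reduce the number of iterations to $\mathcal O(\sqrt{LD^2/\varepsilon})$ [9]. If the batches are sized with the guess $r$ in place of $D$, the stochastic term is multiplied by $D^2/r^2$.

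Several lines of work relax the required knowledge. Stochastic backtracking and step-search methods adapt to $L$ [7, 8, 21, 22]. The methods of [5, 13] adapt to smoothness and noise under a bound on the gradients or on the domain. With bounded stochastic gradients and without acceleration, an unknown $D$ costs a factor $\sqrt\ell$ in the expected error [18], and this is sharp [4]. U-DoG [14] combines acceleration with adaptation to $L$ and $D$, but it assumes sub-Gaussian noise and loses factors polylogarithmic in $1/\varepsilon$. More recent distance-adaptive methods keep a boundedness assumption in the stochastic case [23], or pay an extra error for selecting among the candidates of a grid search [25].

The closest work is the stochastic auto-conditioned fast gradient method (AC-FGM) of Ji and Lan [11], which builds on [17]. Given local variance bounds, their Theorems 1 and 2 yield iteration and sample complexities
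$$N=\mathcal O\left(\sqrt{\frac{\mathcal LD_0^2}{\varepsilon}\cdot\frac{v_{\max}}{v_0}}\right)\quad\text{and}\quad\mathcal O\left(N+\frac{\mathcal R_N^2\mathcal L^2D_0^2}{\varepsilon^2}\cdot\frac{D_0^2}{r^2}\cdot\frac{v_{\max}^2}{v_0^2}\right).\tag{1.2}$$
Here $D_0^2\asymp D^2+\eta^2\|\nabla f(x_0)+s_0\|^2$, where $\eta$ is the first stepsize and $s_0\in\partial h(x_0)$. The ratio $v_{\max}/v_0\ge1$ measures the variance of a sampled curvature, and $\mathcal R_N^2$ is an average ratio of local variance to squared local curvature.

The constant $\mathcal L$ comes from a finite-sample cocoercivity condition. It requires that, almost surely, the squared gradient difference on one batch be at most $2\mathcal L$ times the Taylor remainder on an independent batch. This can fail on benign problems. For the sample functions $\xi\sqrt{1+x^2}$ with $\xi$ uniform on $\{0,2\}$, we have $L=\sigma=1$. Yet with positive probability the second batch vanishes and the first does not, so no finite $\mathcal L$ exists.

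Ji and Lan ask whether one can drop this condition, remove $v_{\max}$, remove the need to guess the initial distance, and allow non-Euclidean geometry. We answer these four questions with a different method.

First, under bounded variance alone and without function values, we replace (1.2) by
$$N=\mathcal O\left(\sqrt{\frac{LD^2}{\varepsilon}}\right)\quad\text{and}\quad\mathcal O\left(N+\frac{\sigma^2D^2}{\varepsilon^2}\,\ell\right),\tag{1.3}$$
up to the additive terms stated in Theorem 1. Both bounds are deterministic budgets, and the method is told neither of them, nor $L$, $D$ or $\varepsilon$. The theorem also covers non-Euclidean norms and nonsmooth $f$. To our knowledge, (1.3) is new even for Gaussian noise.

Second, the variance bound may be local or estimated. If nothing at all is known about the variance, a variant still needs only $\mathcal O(\varepsilon^{-1/2})$ iterations and $\mathcal O(\varepsilon^{-2})$ samples in expectation. The corresponding result in [11] is conditional on the success of a variance estimator.

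Third, we carry two lower-bound arguments of Carmon and Hinder [4] over to smooth problems. They show that the factor $\ell$ in (1.3) is necessary, and that (1.3) is unattainable without information on the variance.

Section 2 describes the method, Section 3 states the guarantees, and Section 4 proves them.

### 1.1 Notation and terminology

From now on, $\|\cdot\|$ is a norm with dual $\|\cdot\|_*$ such that, for some $\kappa\ge1$,
$$\omega(x):=\tfrac\kappa2\|x-x_0\|^2$$
is differentiable and $1$-strongly convex with respect to $\|\cdot\|$. The Euclidean norm has $\kappa=1$, and the $p$-norm with $1<p\le2$ has $\kappa=1/(p-1)$. For $d\ge3$, the choice $p=1+1/\ln d$ gives a norm within a factor $e$ of the $1$-norm, with $\kappa=\ln d$.

Let $V(x,y):=\omega(y)-\omega(x)-\langle\nabla\omega(x),y-x\rangle\ge\frac12\|x-y\|^2$. Homogeneity gives
$$\|\nabla\omega(x)\|_*=\kappa\|x-x_0\|,\qquad\langle\nabla\omega(x),x-x_0\rangle=\kappa\|x-x_0\|^2.\tag{1.4}$$
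Consequently $V(x_0,y)=\omega(y)$ and
$$V(x,y)\ge\tfrac\kappa2\big(\|x-x_0\|-\|y-x_0\|\big)^2.\tag{1.5}$$
A proximal step is a minimization of $\langle g,\cdot\rangle+h+c\,\omega$ over $X$, with $c>0$. The letter $C$ and the symbol $\mathcal O$ refer to absolute constants.

## 2 Algorithm

An oracle call at $x$ returns $G(x,\xi)$ for a fresh independent sample $\xi$. A *batch* at $x$ is the average of several calls. The method runs in stages, each of which applies Algorithm 1 to a regularized objective $\Phi=f+\psi$. Write
$$\mathcal P(z,g,a):=\arg\min_{x\in X}\{a\langle g,x\rangle+a\psi(x)+V(z,x)\}.$$

**Algorithm 1 (damped accelerated extragradient).** The inputs are $\psi$, a total weight $B>0$ and a tolerance $\lambda>0$. Set $z_0=x_0$, $A_0=0$ and $a_1=B$. For $k=1,2,\dots$:

1. Set $\tau_k=a_k/(A_{k-1}+a_k)$ and $y_k=(1-\tau_k)x_{k-1}+\tau_kz_{k-1}$. Draw a batch $g_k$ at $y_k$.
2. Set $w_k=\mathcal P(z_{k-1},g_k,a_k)$ and $\bar y_k=(1-\tau_k)x_{k-1}+\tau_kw_k$. Draw a batch $\bar g_k$ at $\bar y_k$.
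3. Set
$$e_k=a_k^2\|\bar g_k-g_k\|_*^2-\tfrac14\|w_k-z_{k-1}\|^2,\qquad\theta_k=\frac{\lambda a_k}{\max\{\lambda a_k,e_k\}},\qquad b_k=\theta_ka_k.$$
4. Draw another batch $\hat g_k$ at $\bar y_k$, and set
$$z_k=\mathcal P(z_{k-1},\hat g_k,b_k),\quad A_k=A_{k-1}+b_k,\quad x_k=\frac{A_{k-1}x_{k-1}+b_kw_k}{A_k},\quad a_{k+1}=\frac{a_k+3b_k}2.$$
5. If $A_k\ge B$, set $K=k$ and return $x_K$.

**Algorithm 2 (the full method).** The inputs are $x_0$, $r>0$ and $\eta>0$. Set $\hat x_0=x_0$ and $R_1=r$. For $s=1,2,\dots$:

1. Let $\hat x_s$ be the output of Algorithm 1 with
$$B_s=2^{s-1}\eta,\qquad\psi_s=h+\frac{12}{B_s}\,\omega,\qquad\lambda_s=\frac{\kappa R_s^2}{14B_s}.$$
2. Set $R_{s+1}=\max\{r,\ R_s/2,\ \|\hat x_s-x_0\|\}$.

**Stepsize update.** The factor $\theta_k\in(0,1]$ compares the observed change in the gradient with the length of the step. If $a_k$ is small enough for the local curvature, then $\theta_k=1$ and the stepsize doubles. Otherwise the step enters with a reduced weight. No step is recomputed, so every iteration costs three batches and two proximal steps. Strongly damped iterations resemble the unsuccessful iterations of step-search methods [21, 22], and our bounds count all of them.

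The extragradient skeleton comes from [6, 13] and the use of a tolerance from [20]. Damping as a substitute for a search is due to Carmon et al. [2]. It is also used for deterministic problems in [24].

**Mini-batch update.** Before drawing a batch, the method obtains a number $\hat\sigma\ge0$ that stands for the noise level at the query point. In iteration $k$ the batch size is
$$m=1+\lfloor512\,\kappa\hat\sigma^2a_k/\lambda\rfloor,\tag{2.1}$$
a rule of the type used in [7, 8].

**Radius update.** The radius $R_s$ takes the place of the fixed guess in [9, 11]. Distance travelled serves as a proxy for $D$ in [3, 10, 14], and regularized empirical minimizers do so in [16]. Ji and Lan also suggest regularization for this purpose. The new point is that $R_s$ follows the regularization path from above and from below under second moments alone. Since $R_s$ may decrease, a bad stage is forgotten, and no union bound over stages is needed.

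Within a stage, $\mathcal F_{k-1}$ denotes the information available before iteration $k$. Revealing $g_k$, $\bar g_k$ and $\hat g_k$ in turn, each with its $\hat\sigma$, gives $\mathcal F_{k-2/3}$, $\mathcal F_{k-1/3}$ and $\mathcal F_k$. Thus $a_k$ is $\mathcal F_{k-1}$-measurable and $b_k$ is $\mathcal F_{k-1/3}$-measurable. As in [11], the sample is split so that a random weight is fixed before the gradient it multiplies is drawn. The information available at the end of stage $s$ is denoted by $\mathcal G_s$.

## 3 Main Results

**Assumption 1 (Unbiasedness and regularity).** The mean $f'(x):=\mathbb E\,G(x,\xi)$ exists, and $\sigma(x)^2:=\mathbb E\|G(x,\xi)-f'(x)\|_*^2$ is finite. There are $L,M\ge0$ such that, for all $x,y\in X$,
$$f(y)\ge f(x)+\langle f'(x),y-x\rangle,\qquad\|f'(x)-f'(y)\|_*\le L\|x-y\|+M.$$

The smooth case is $M=0$. The proofs use the second inequality only at the pairs $(y_k,\bar y_k)$.

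**Assumption 2 (Variance bounds).** Each number $\hat\sigma$ used at a point $x$ satisfies $\sigma(x)\le\hat\sigma\le\sigma$, where $\sigma$ is a constant.

Suppose Algorithm 2 is interrupted when it is about to exceed $N$ iterations or $T$ oracle calls, both counted over all stages. We write $\hat x_{N,T}$ for the last point $\hat x_s$ it has produced. One of the two budgets may be infinite.

### 3.1 In-expectation guarantee

#### 3.1.1 Adaptivity to the Lipschitz constant, the distance and the iteration limit

Let $\bar\Delta:=\Delta_0+\kappa D^2/\eta$. For a sufficiently large absolute constant $C$, define
$$
\begin{aligned}
N_\varepsilon&:=C\left[\sqrt{\frac{\kappa LD^2}\varepsilon}+\frac{\kappa M^2D^2\ell}{\varepsilon^2}+\log_2\Big(2+\frac{\bar\Delta}\varepsilon\Big)+\sqrt{L\eta}+\frac{M^2\eta^2}{r^2}\right],\\
T_\varepsilon&:=3N_\varepsilon+C\left[\frac{\kappa^2\sigma^2D^2\ell}{\varepsilon^2}+\frac{\sigma^2\eta^2}{r^2}\right].
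\end{aligned}
$$

**Theorem 1.** *Under Assumptions 1 and 2, for all $r,\eta,\varepsilon>0$, all $N\ge N_\varepsilon$ and all $T\ge T_\varepsilon$,*
$$\mathbb E[\Psi(\hat x_{N,T})-\Psi^*]\le\varepsilon.$$

The two inputs need only be loose lower estimates. If $\eta\le\min\{1/L,\ r/(M+\sigma)\}$, the terms that grow with $\eta$ are $\mathcal O(1)$, and making $\eta$ smaller adds only a logarithm. The theorem can be restated as two rates.

**Corollary 1.** *Let Assumptions 1 and 2 hold.*

*(a) If $M=0$, then for every $N\ge1$,*
$$\mathbb E[\Psi(\hat x_{N,\infty})-\Psi^*]\le\frac{C(L+1/\eta)(\kappa D^2+\eta\Delta_0)}{N^2}.$$

*(b) If $\eta\le\min\{1/L,\ r/(M+\sigma)\}$, then for every $T\ge C$,*
$$\mathbb E[\Psi(\hat x_{\infty,T})-\Psi^*]\le C\kappa\left[\frac{LD^2}{T^2}+(M+\sigma)D\sqrt{\frac\ell T}\right]+\bar\Delta\,2^{-T/C}.\tag{3.1}$$

To compare with [11], take $\kappa=1$ and $M=0$. Convexity gives $\eta\Delta_0\le\eta\|\nabla f(x_0)+s_0\|D=\mathcal O(D_0^2)$. Hence part (a) is the rate of [11] without the factor $v_{\max}/v_0$ and with $L+1/\eta$ in place of $\mathcal L$. The quantity $1/\eta$ also enters their analysis, through their lower bound on the stepsizes.

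In the sample complexity, $(D_0^2/r^2)(v_{\max}/v_0)^2$ becomes $\ell$, and $\mathcal R_N\mathcal L$ becomes $\sigma$. When both methods use the same constant variance bound, $\mathcal R_N\mathcal L\ge\sigma$, and the ratio is large on trajectories that cross flat regions.

#### 3.1.2 Adaptivity to the variances

The next result needs no global variance bound and allows $\hat\sigma$ to come from any estimator. Samples spent by the estimator are not counted in $T$.

**Theorem 2.** *Let Assumption 1 hold, and let each $\hat\sigma$ be any nonnegative random number fixed before its batch is drawn. Fix $\sigma\ge0$, $N\ge N_\varepsilon$ and $T\ge T_\varepsilon$. Let $\mathcal A$ be the event that every $\hat\sigma$ produced up to the interruption satisfies $\sigma(x)\le\hat\sigma\le\sigma$. Then*
$$\mathbb E\big[(\Psi(\hat x_{N,T})-\Psi^*)\mathbf 1_{\mathcal A}\big]\le\varepsilon.$$

A variance cannot be estimated reliably from second moments alone. The following variant does without an estimate.

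**Theorem 3.** *Let Assumption 1 hold with $M=0$, and suppose $\sigma(x)\le\sigma$ on $X$ for an unknown $\sigma$. Run Algorithm 2 with $\psi_s=h$, $R_s=r$ and batch sizes*
$$m=1+\lfloor(B_s/\eta)^{3/2}+a_kB_s/\eta^2\rfloor.$$
*Put $H:=1+\sqrt{L\eta}+\sigma^2\eta^2/r^2$ and $S:=1+\kappa(D^2+\sigma^2\eta^2)/(\eta\varepsilon)$. There is a deterministic stage from which on $\mathbb E[\Psi(\hat x_s)-\Psi^*]\le\varepsilon$. In expectation, that stage is completed after $\mathcal O(H\sqrt S)$ iterations and $\mathcal O(HS^2)$ oracle calls.*

### 3.2 Lower bounds

Take $X=\mathbb R$, $h=0$, $x_0=0$, $f(x)=\frac L2x^2-x\,\mathbb E\xi$ and $G(x,\xi)=Lx-\xi$. For two such instances, let $\mathrm{err}_0$ and $\mathrm{err}_1$ be the expected errors of one and the same method, which may observe $T$ samples $\xi$ directly.

**Theorem 4.** *Let $\sigma>0$, $D>r$ and $T\ge1$. In each part below, instance $0$ has minimizer $0$ and instance $1$ has minimizer $D$.*

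*(a) There are two instances with variance $\sigma^2$ and $L=\sigma\sqrt{\ln(D/r)/T}/D$ on which every method satisfies*
$$\mathrm{err}_0\ge\frac{\sigma r}{32}\sqrt{\frac{\ln(D/r)}T}\qquad\text{or}\qquad\mathrm{err}_1\ge\frac{\sigma D}{16}\sqrt{\frac{\ln(D/r)}T}.$$

*(b) There are two instances with $L=\sigma/(D\sqrt{2T})$, the first with variance at most $\sigma^2$ and the second noiseless, on which every method satisfies $\mathrm{err}_0+\mathrm{err}_1\ge\sigma D/(12\sqrt T)$.*

Fix a large ratio $D/r$ and let $T\to\infty$. A bound of the form (3.1) gives $\mathrm{err}_0=\mathcal O(\sigma r/\sqrt T)$, which excludes the first alternative in (a). So the noise term of (3.1) is optimal among methods that are told neither $D$ nor $\varepsilon$. In (b), if one method satisfied (3.1) on both instances with their true variances, we would get $\mathrm{err}_0+\mathrm{err}_1=\mathcal O(\sigma r/\sqrt T)$, a contradiction. So some variance information is necessary.

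## 4 Convergence Analysis

We begin with a single run of Algorithm 1. Let $u$ minimize $\Phi=f+\psi$ over $X$, and define
$$\delta_k:=g_k-f'(y_k),\qquad\bar\delta_k:=\bar g_k-f'(\bar y_k),\qquad\hat\delta_k:=\hat g_k-f'(\bar y_k),$$
$$\mathcal E_k:=A_k[\Phi(x_k)-\Phi(u)]+V(z_k,u),\qquad\zeta_k:=a_k^2\big(\|\hat\delta_k-\bar\delta_k\|_*^2+\|\hat\delta_k\|_*^2\big).$$
Then $\mathcal E_k\ge0$ and $\mathcal E_0=\omega(u)$.

Summing $2a_{i+1}=a_i+3b_i$ over $i<k$ gives $\sum_{i<k}a_i+2a_k=2B+3A_{k-1}$. Since $A_{k-1}<B$ for $k\le K$,
$$\sum_{i\le k}a_i\le5B\qquad(k\le K).\tag{4.1}$$

We also use a standard fact (cf. [12]). The function $\varphi=\|\cdot\|_*^2/(2\kappa)$ is the conjugate of a $1$-strongly convex function, so $\varphi(g+\delta)\le\varphi(g)+\langle\delta,\nabla\varphi(g)\rangle+\frac12\|\delta\|_*^2$. Adding one sample at a time shows that the error $\delta$ of a batch of size $m$ at $x$ satisfies
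$$\mathbb E\|\delta\|_*^2\le\kappa\sigma(x)^2/m.\tag{4.2}$$

**Lemma 1 (One-step recursion).** *For $k\le K$,*
$$\mathcal E_k\le\mathcal E_{k-1}+\lambda a_k+\zeta_k+b_k\langle\hat\delta_k,u-z_{k-1}\rangle.$$

*Proof.* The definitions give
$$A_kx_k=(1-\theta_k)A_{k-1}x_{k-1}+\theta_k(A_{k-1}+a_k)\bar y_k,\qquad A_{k-1}(\bar y_k-x_{k-1})=a_k(w_k-\bar y_k).$$
By convexity of $f$, followed by the subgradient inequality at $\bar y_k$,
$$
\begin{aligned}
A_kf(x_k)-A_{k-1}f(x_{k-1})&\le\theta_k\big[A_{k-1}(f(\bar y_k)-f(x_{k-1}))+a_kf(\bar y_k)\big]\\
&\le b_k\big[f(u)+\langle f'(\bar y_k),w_k-u\rangle\big].
\end{aligned}
$$
Convexity of $\psi$ gives $A_k\psi(x_k)-A_{k-1}\psi(x_{k-1})\le b_k\psi(w_k)$. Therefore
$$\mathcal E_k-\mathcal E_{k-1}\le b_k[\langle\hat g_k,w_k-u\rangle+\psi(w_k)-\psi(u)]+b_k\langle\hat\delta_k,u-w_k\rangle+V(z_k,u)-V(z_{k-1},u).\tag{4.3}$$
The optimality conditions for $z_k$ and $w_k$ imply
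$$
\begin{aligned}
b_k[\langle\hat g_k,z_k-u\rangle+\psi(z_k)-\psi(u)]&\le V(z_{k-1},u)-V(z_k,u)-V(z_{k-1},z_k),\\
a_k[\langle g_k,w_k-z_k\rangle+\psi(w_k)-\psi(z_k)]&\le V(z_{k-1},z_k)-V(w_k,z_k)-V(z_{k-1},w_k).
\end{aligned}
$$
Add $\theta_k$ times the second inequality to the first, drop $-(1-\theta_k)V(z_{k-1},z_k)$, and substitute into (4.3). Since
$$a_k\langle\hat g_k-g_k,w_k-z_k\rangle-V(w_k,z_k)\le\tfrac12a_k^2\|\hat g_k-g_k\|_*^2,$$
we obtain
$$\mathcal E_k-\mathcal E_{k-1}\le\tfrac{\theta_k}2\big[a_k^2\|\hat g_k-g_k\|_*^2-\|w_k-z_{k-1}\|^2\big]+b_k\langle\hat\delta_k,u-w_k\rangle.$$
Now use
$$\tfrac12\|\hat g_k-g_k\|_*^2\le\|\bar g_k-g_k\|_*^2+\|\hat\delta_k-\bar\delta_k\|_*^2,\qquad a_k\langle\hat\delta_k,z_{k-1}-w_k\rangle\le a_k^2\|\hat\delta_k\|_*^2+\tfrac14\|w_k-z_{k-1}\|^2.$$
They bound $\mathcal E_k-\mathcal E_{k-1}$ by $\theta_k(e_k+\zeta_k)+b_k\langle\hat\delta_k,u-z_{k-1}\rangle$. Finally, $\theta_ke_k\le\lambda a_k$ and $\theta_k\le1$. ∎

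To count iterations, fix a number
$$n\ge\max\{1,\ \sqrt{LB},\ 8M^2B/\lambda\}.\tag{4.4}$$
Let $I_k$ be the indicator of the event that $a_k\le B/n$ and $8a_k\|\bar\delta_k-\delta_k\|_*^2>\lambda$. It marks the short steps that noise might cause to be damped.

**Lemma 2.** *For $k\le K$, we have $k\le41n+2\sum_{i\le k}I_i$.*

*Proof.* Put $\Lambda=n^2/B\ge L$, $\alpha_k=3\Lambda a_k$ and $\nu_k=\sqrt{1+3\Lambda A_{k-1}}$. Then $\nu_{k+1}^2=\nu_k^2+\theta_k\alpha_k$, and $1\le\nu_k\le\sqrt{1+3n^2}\le2n$ for $k\le K$.

Suppose $\alpha_k\le\nu_k$ and $I_k=0$. Then $a_k\le B/n$. Also $3\Lambda a_k\tau_k=\alpha_k^2/(\nu_k^2-1+\alpha_k)\le1$, as one checks separately for $\alpha_k\le1$ and $\alpha_k>1$. Since $\bar y_k-y_k=\tau_k(w_k-z_{k-1})$, Assumption 1 and (4.4) give
$$a_k^2\|\bar g_k-g_k\|_*^2\le\tfrac29\|w_k-z_{k-1}\|^2+4a_k^2M^2+4a_k^2\|\bar\delta_k-\delta_k\|_*^2\le\tfrac14\|w_k-z_{k-1}\|^2+\lambda a_k.$$
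Hence $\theta_k=1$ in this situation.

Define $\phi_k=|\log_2(2\alpha_k/\nu_k)|$, $\phi_k'=|\log_2(2\alpha_{k+1}/\nu_k)|$ and $c_k=\nu_{k+1}-\nu_k\ge0$. We claim that
$$\phi_k'\le\phi_k-1+18c_k+2I_k.$$
Because $\alpha_{k+1}/\alpha_k=(1+3\theta_k)/2\in[\frac12,2]$, we always have $\phi_k'\le\phi_k+1$. This settles the case $I_k=1$. For $I_k=0$ there are three cases.

- If $\alpha_k\le\nu_k/4$, then $\theta_k=1$ and $\phi_k'=\phi_k-1$.
- If $\nu_k/4<\alpha_k\le\nu_k$, then $\theta_k=1$ and $\nu_{k+1}^2\ge\nu_k^2+\nu_k/4$. Thus $c_k\ge1/9$, so $18c_k\ge2$.
- If $\alpha_k>\nu_k$, then $\phi_k'=\phi_k-1+\log_2(1+3\theta_k)\le\phi_k-1+6\theta_k$. Moreover $\nu_{k+1}^2\ge\nu_k^2+\theta_k\nu_k$, so $c_k\ge\theta_k/3$.

This proves the claim. Next, $\phi_{k+1}\le\phi_k'+\log_2(\nu_{k+1}/\nu_k)\le\phi_k'+2c_k$. Summing over the first $k-1$ iterations gives
$$k-1\le\phi_1+20(\nu_k-1)+2\sum_{i<k}I_i.$$
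The lemma follows from $\phi_1=\log_2(6n^2)\le3+2n$, $\nu_k-1\le\sqrt3\,n$ and $n\ge1$. ∎

The next proposition controls the error and the running time jointly. This is what later permits deterministic budgets, although the error may have only one finite moment.

**Proposition 1.** *Let $n$ satisfy (4.4) and let $\gamma\ge1$. Suppose each batch error in iteration $k$ has, given the past, mean zero and second moment at most $\gamma\lambda/(512a_k)$. Suppose this bound holds with $1$ in place of $\gamma$ whenever $a_k\le B/n$. Then $K<\infty$ almost surely, and $\Gamma:=\Phi(x_K)-\Phi(u)$ satisfies the following.*

*(a) Both for $W=1$ and for $W=2^{K-82n}$,*
$$\mathbb EW\le1,\qquad\mathbb E[W\Gamma]\le\omega(u)/B+7\gamma\lambda.$$

*(b) If $\gamma=1$ and $u\ne x_0$, then $\mathbb P\big(\Gamma>3\omega(u)/B\big)\le7\lambda B/\omega(u)$.*

*Proof.* On $\{k\le K\}$, the moment bounds and Markov's inequality give
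$$\mathbb P(I_k=1\mid\mathcal F_{k-1})\le\tfrac1{16},\qquad\mathbb E[\zeta_k\mid\mathcal F_{k-1}]\le\tfrac5{512}\gamma\lambda a_k.$$

(a) Take either $\chi_k=1$ for all $k$, or $\chi_k=16^{I_k}/2$ for all $k$. In both cases $\chi_k$ is $\mathcal F_{k-1/3}$-measurable, $\chi_k\le8$, and $\mathbb E[\chi_k\mid\mathcal F_{k-1}]\le1$. Multiply Lemma 1 by $\chi_k$. The inner product term has mean zero given $\mathcal F_{k-1/3}$, so
$$\mathbb E[\chi_k\mathcal E_k\mid\mathcal F_{k-1}]\le\mathcal E_{k-1}+\tfrac75\gamma\lambda a_k.$$
Let $Y_k=\prod_{i\le k}\chi_i$. By (4.1), the processes
$$Y_k\qquad\text{and}\qquad Y_k\Big[\mathcal E_k+\tfrac75\gamma\lambda\Big(5B-\sum_{i\le k}a_i\Big)\Big],$$
stopped at $K$, are nonnegative supermartingales. They start at $1$ and at $\omega(u)+7\gamma\lambda B$.

For the second choice of $\chi_k$, Lemma 2 gives $Y_k=2^{4\sum_{i\le k}I_i-k}\ge2^{k-82n}$ when $k\le K$. Thus $\mathbb P(K\ge k)\le2^{82n-k}$, and $K$ is almost surely finite. Fatou's lemma and $\mathcal E_K\ge B\Gamma$ now prove (a).

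(b) Let $j$ be the first $k\le K$ with $\mathcal E_k>3\omega(u)$, and let $j=K$ if there is none. For $k\le j$ we have $\|u-z_{k-1}\|^2\le2\mathcal E_{k-1}\le6\omega(u)$. Put
$$S_1=\sum_{k\le j}(\lambda a_k+\zeta_k),\qquad S_2=\sum_{k\le j}b_k\langle\hat\delta_k,u-z_{k-1}\rangle.$$
By (4.1) and orthogonality of martingale increments, $\mathbb ES_1\le6\lambda B$ and $\mathbb ES_2^2\le\frac{30}{512}\omega(u)\lambda B$.

If $\Gamma>3\omega(u)/B$, then $\mathcal E_j>3\omega(u)$. By Lemma 1, one of $S_1$ and $S_2$ then exceeds $\omega(u)$. The inequalities of Markov and Chebyshev finish the proof. ∎

### 4.1 In-expectation convergence guarantees

Let $u_s$ be the minimizer of $\Phi_s=\Psi+12\omega/B_s$ over $X$. We compare the run with the deterministic quantities
$$\rho_s:=\max\{r,\|u_s-x_0\|\},\qquad\beta_s:=\frac{\kappa\rho_sD}{B_s},\qquad\bar q_s:=\frac{B_s^2}{\rho_s^2}=\frac{\kappa^2D^2}{\beta_s^2}.$$
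Let $K_s$ be the number of iterations of stage $s$, and put
$$\Gamma_s:=\Phi_s(\hat x_s)-\Phi_s(u_s),\qquad\Delta_s:=\Psi(\hat x_s)-\Psi^*,\qquad q_s:=B_s^2/R_s^2.$$
The number $q_s$ governs the sampling cost of stage $s$. Since $R_{s+1}\ge R_s/2$, we have $q_{s+1}\le16q_s$.

**Lemma 3 (Regularization path).** *The sequence $\rho_s$ is nondecreasing and at most $D$. The sequence $\beta_s$ is nonincreasing and tends to $0$. Moreover,*
$$\Delta_s\le\Gamma_s+12\beta_s,\qquad\big(\|\hat x_s-x_0\|-\|u_s-x_0\|\big)^2\le\frac{B_s\Gamma_s}{6\kappa}.\tag{4.5}$$

*Proof.* Let $u$ minimize $\Psi+\mu\omega$ over $X$, where $\mu\ge0$, and put $p=\|u-x_0\|$. By optimality and (1.4), every $x\in X$ satisfies
$$\Psi(u)-\Psi(x)\le\mu\langle\nabla\omega(u),x-u\rangle\le\mu\kappa p\,(\|x-x_0\|-p).\tag{4.6}$$
Take a second triple $(\mu',u',p')$ with $0\le\mu'<\mu$. Apply (4.6) to each triple, with the other minimizer as $x$, and add. This gives $(p'-p)(\mu p-\mu'p')\ge0$.

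If $p'<p$, this product would be negative. Hence $p'\ge p$, and then $\mu'p'\le\mu p$. The choice $\mu'=0$, $u'=x^*$ gives $p\le D$. The claims about $\rho_s$ and $\beta_s$ follow.

Now let $\mu=12/B_s$. By (4.6) with $x=x^*$,
$$\Delta_s\le\Gamma_s+\Psi(u_s)-\Psi^*+\tfrac12\mu\kappa p^2\le\Gamma_s+\mu\kappa pD\le\Gamma_s+12\beta_s.$$
The first inequality in (4.6) also gives $\Gamma_s\ge\mu V(u_s,\hat x_s)$, and (1.5) completes the proof. ∎

In Lemma 4 and Proposition 2 we assume only Assumption 1 and $\hat\sigma\ge\sigma(x)$. By (2.1) and (4.2), Proposition 1 then applies to stage $s$ conditionally on $\mathcal G_{s-1}$, with $\gamma=1$ and
$$n_s:=1+\sqrt{LB_s}+112M^2q_s/\kappa.$$
Writing $W_s:=2^{K_s-82n_s}$, we get
$$\mathbb E[W_s\mid\mathcal G_{s-1}]\le1,\qquad\mathbb E[W_s\Gamma_s\mid\mathcal G_{s-1}]\le\frac{\kappa(\rho_s^2+R_s^2)}{2B_s},\tag{4.7}$$
and the same bounds hold with $W_s$ replaced by $1$. Define
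$$\pi_s:=\prod_{i=1}^{s+1}W_i,\qquad Z_s:=\frac1{96\,\ell\,\bar q_s}\sum_{i=2}^sq_i.$$

**Lemma 4.** *For $s\ge1$ and each $Z\in\{1,\pi_s,Z_s\}$,*
$$\mathbb EZ\le1,\qquad\mathbb E[Z\Gamma_s]\le4\kappa\rho_s^2/B_s.$$

*Proof.* We first show that the radius is not too large. By (4.5),
$$R_{s+1}^2\le R_s^2/4+2\rho_s^2+B_s\Gamma_s/(3\kappa).$$
Hence (4.7) gives $\mathbb E[W_sR_{s+1}^2\mid\mathcal G_{s-1}]\le R_s^2/2+3\rho_s^2$. Iterate this inequality, use the monotonicity of $\rho_s$, and apply (4.7) once more. For $i\le s$ the result is
$$\mathbb E[W_i\cdots W_s\Gamma_s\mid\mathcal G_{i-1}]\le\frac{\kappa(R_i^2+7\rho_s^2)}{2B_s}.\tag{4.8}$$
The same holds with all factors $W$ deleted. Taking $i=1$, and using $R_1=r\le\rho_s$ and $\mathbb E[W_{s+1}\mid\mathcal G_s]\le1$, proves the lemma for $Z=1$ and $Z=\pi_s$.

We next show that the radius is not too small. If $R_{i+1}\ge\rho_i/2$, then $q_{i+1}\le16\bar q_i$. Otherwise $r<\rho_i/2$, so $\rho_i=\|u_i-x_0\|$, and also $\|\hat x_i-x_0\|<\rho_i/2$. Then (4.5) forces $\Gamma_i>3\omega(u_i)/B_i$.

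By Proposition 1(b), this second case has conditional probability at most $R_i^2/\rho_i^2$ given $\mathcal G_{i-1}$. In that case we still have $q_{i+1}\le16B_i^2/R_i^2$. Combining the two cases,
$$\mathbb Eq_{i+1}\le32\bar q_i.\tag{4.9}$$
For $2\le i\le s$, the variable $q_i$ is $\mathcal G_{i-1}$-measurable, and $q_iR_i^2=B_i^2\le4\rho_s^2\bar q_{i-1}$. Thus (4.8) without the factors $W$, together with (4.9), yields
$$\mathbb E[q_i\Gamma_s]\le\frac{\kappa(4+224)\rho_s^2\bar q_{i-1}}{2B_s}\le32\bar q_{i-1}\cdot\frac{4\kappa\rho_s^2}{B_s}.\tag{4.10}$$
Finally, Lemma 3 gives $\bar q_{s-j}\le\bar q_s\min\{1,4^{-j}D^2/r^2\}$, and therefore $\sum_{i\le s}\bar q_i\le(\ell+\frac43)\bar q_s\le3\ell\bar q_s$. Summing (4.9) and (4.10) proves the lemma for $Z=Z_s$. ∎

**Proposition 2.** *For $t>0$, put*
$$Q:=\frac{17\eta^2}{r^2}+\frac{1536\,\ell\kappa^2D^2}{t^2},\qquad\Theta:=2+\frac{\bar\Delta}t,$$
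$$\bar N:=82\left[5\sqrt{\frac{\kappa LD^2}t}+\sqrt{L\eta}+\frac{112M^2Q}\kappa\right]+248\log_2\Theta.$$
*Let $J$ be the largest $s\ge0$ with $\sum_{i\le s}K_i\le\bar N$ and $\sum_{i\le s}q_i\le Q$. Then*
$$\mathbb E\sup_{s\ge J}\Delta_s\le281t,\qquad\mathbb E\sup_{s\ge0}\Delta_s\le28\bar\Delta.$$

*Proof.* Define
$$U_s:=\Gamma_s+12(\beta_s-\beta_{s+1}),\qquad v_s:=4\kappa\rho_s^2/B_s+12(\beta_s-\beta_{s+1}).$$
By Lemma 4, $\mathbb E[ZU_s]\le v_s$ for $Z\in\{1,\pi_s,Z_s\}$. By Lemma 3, $U_s\ge0$ and $\Delta_s\le\sum_{i\ge s}U_i$ for $s\ge1$. Hence
$$\sup_{s\ge J}\Delta_s\le\Delta_0\mathbf 1\{J=0\}+\sum_{s\ge1}U_s\mathbf 1\{J\le s\}.\tag{4.11}$$

*Step 1: summing the $v_s$.* Let $y>0$ and $p_s=yB_s/(\kappa D^2)$. If $\beta_s\le y$, then $\kappa\rho_s^2/B_s=\beta_s^2B_s/(\kappa D^2)\le yp_s$. Also $\kappa\rho_s^2/B_s\le y/p_s$, because $\rho_s\le D$. Since $p_s$ doubles with $s$, we have $\sum_s\min\{p_s,1/p_s\}\le4$. Therefore
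$$\sum_{s:\,\beta_s\le y}v_s\le16y+12y=28y.\tag{4.12}$$
Taking $y=\kappa D^2/\eta\ge\beta_1$ proves the second assertion.

*Step 2: stopping early is unlikely.* We claim that, whenever $\beta_s>t$,
$$\mathbf 1\{J\le s\}\le(t/\beta_s)^2(\pi_s+Z_s).\tag{4.13}$$
Suppose $J\le s$. If $\sum_{i\le s+1}q_i>Q$, then the inequality $\sum_{i\le s+1}q_i\le17q_1+16\sum_{i=2}^sq_i$ gives $Z_s>\beta_s^2/t^2$.

Otherwise $\sum_{i\le s+1}q_i\le Q$ and $\sum_{i\le s+1}K_i>\bar N$. From $\beta_s>t$ we get $B_s<\kappa D^2/t$. It follows that
$$s+1\le3\log_2\Theta,\qquad\sum_{i\le s+1}\sqrt{LB_i}\le5\sqrt{\kappa LD^2/t}.$$
Thus $82\sum_{i\le s+1}n_i\le\bar N-2\log_2\Theta$, and so $\pi_s>\Theta^2\ge\beta_s^2/t^2$. This proves (4.13).

Since $q_1\le Q$, the event $J=0$ implies $K_1>\bar N$ and hence $W_1>\Theta$. By Markov's inequality, $\Delta_0\mathbb P(J=0)\le\Delta_0/\Theta\le t$.

*Step 3: conclusion.* By (4.13), every $s\ge1$ satisfies $\mathbb E[U_s\mathbf 1\{J\le s\}]\le2v_s\min\{1,t^2/\beta_s^2\}$. Group the stages according to whether $\beta_s\le t$ or $2^jt<\beta_s\le2^{j+1}t$ with $j\ge0$. Then (4.11) and (4.12) give
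$$\mathbb E\sup_{s\ge J}\Delta_s\le t+2\Big(28t+\sum_{j\ge0}4^{-j}\cdot28\cdot2^{j+1}t\Big)=281t.\qquad∎$$

#### 4.1.1 Proof of Theorems 1 and 2

Let $t=\varepsilon/281$. For $C$ large enough, $\bar N\le N_\varepsilon$ and $3\bar N+2^{17}\sigma^2Q\le T_\varepsilon$. By (2.1) and (4.1), as long as $\hat\sigma\le\sigma$, stage $s$ requests at most
$$3K_s+3\cdot512\,\kappa\sigma^2\cdot5B_s/\lambda_s\le3K_s+2^{17}\sigma^2q_s\tag{4.14}$$
samples. Under Assumption 2, stages $1,\dots,J$ therefore fit within both budgets. Hence $\hat x_{N,T}=\hat x_s$ for some $s\ge J$, and Theorem 1 follows from Proposition 2.

For Theorem 2, consider an auxiliary run with the same randomness that uses $\max\{\hat\sigma,\sigma(x)\}$ in place of $\hat\sigma$. Proposition 2 applies to this run. On $\mathcal A$ the two runs agree up to and including the request that causes the interruption. By (4.14), that request cannot belong to one of the stages $1,\dots,J$ of the auxiliary run. So on $\mathcal A$ the error of $\hat x_{N,T}$ is at most the auxiliary run's $\sup_{s\ge J}\Delta_s$, whose mean is at most $\varepsilon$. ∎

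#### 4.1.2 Proof of Corollary 1

(a) Let $\varepsilon=C'(1+L\eta)\bar\Delta/N^2$, which is the claimed bound. If $\varepsilon\ge28\bar\Delta$, use the second assertion of Proposition 2. Otherwise $\bar\Delta/\varepsilon>1/28$, and every term of $N_\varepsilon$ is $\mathcal O(\sqrt{(1+L\eta)\bar\Delta/\varepsilon})=\mathcal O(N/\sqrt{C'})$. Theorem 1 applies once $C'$ is large.

(b) Let $\varepsilon$ be the right side of (3.1), with a constant $C'\ge1$. Every term of $T_\varepsilon$ is then $\mathcal O(1+T/\sqrt{C'})$. Hence $T\ge T_\varepsilon$ when $C'$ is large and $T\ge C'$. ∎

#### 4.1.3 Proof of Theorem 3

Put $\gamma=1+7168\sigma^2\eta^2/r^2$, and in stage $s$ take $n=(\gamma+\sqrt{L\eta})\sqrt{B_s/\eta}$. Since $m\ge a_kB_s/\eta^2$, (4.2) bounds the second moment of each batch error by
$$\frac{\kappa\sigma^2\eta^2}{a_kB_s}\le\frac{\gamma\lambda_s}{512a_k}.$$
If $a_k\le B_s/n$, then $m\ge(B_s/\eta)^{3/2}\ge\gamma a_kB_s/\eta^2$, which removes the factor $\gamma$. Proposition 1(a) with $u=x^*$, together with Jensen's inequality, gives
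$$\mathbb E\Delta_s\le\frac{\kappa(D^2+\gamma r^2)}{2B_s},\qquad\mathbb EK_s\le82n=\mathcal O\big(H\sqrt{B_s/\eta}\big).$$
By (4.1), the stage uses at most $6K_s(B_s/\eta)^{3/2}+15(B_s/\eta)^2$ samples. The first stage at which the error bound is at most $\varepsilon$ has $B_s/\eta=\mathcal O(S)$. Summing the geometric series up to that stage proves the theorem. ∎

### 4.2 Proof of Theorem 4

Both constructions are quadratic versions of those in [4]. The change of measure in (a) follows [1].

(a) Let $\xi$ be Gaussian with variance $\sigma^2$, and with mean $0$ in instance $0$ and $LD$ in instance $1$. Let $\mathbb P_0$ and $\mathbb P_1$ be the corresponding laws, and let $E$ be the event that the output is at least $D/2$. Then
$$\mathrm{err}_0\ge\tfrac18LD^2\,\mathbb P_0(E),\qquad\mathrm{err}_1\ge\tfrac18LD^2\,(1-\mathbb P_1(E)).$$
If $\mathbb P_1(E)\le1/2$, the second alternative holds. Otherwise, the Cauchy–Schwarz inequality gives
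$$\tfrac14\le\mathbb P_1(E)^2\le\mathbb P_0(E)\,\mathbb E_0\Big[\Big(\frac{d\mathbb P_1}{d\mathbb P_0}\Big)^2\Big]=\mathbb P_0(E)\,e^{TL^2D^2/\sigma^2}=\mathbb P_0(E)\,\frac Dr,$$
and the first alternative holds.

(b) In instance $1$, let $\xi=LD$. In instance $0$, let $\xi=-(2T-1)LD$ with probability $1/(2T)$, and $\xi=LD$ otherwise. This variable has mean $0$ and variance $(2T-1)L^2D^2\le\sigma^2$.

With probability at least $1/2$, all $T$ samples of instance $0$ equal $LD$. Conditionally on this event, the output has the same law as in instance $1$. Since $\frac L2x^2+\frac L2(x-D)^2\ge LD^2/4$ for every $x$,
$$\mathrm{err}_0+\mathrm{err}_1\ge\frac{LD^2}8\ge\frac{\sigma D}{12\sqrt T}.\qquad∎$$

## 5 Concluding remarks

For smooth Euclidean problems with a variance bound, Theorems 1 and 4 determine the leading-order cost of not knowing $L$, $D$ and the iteration limit. The iteration complexity is unchanged, and the noise term of the sample complexity is multiplied by $\Theta(\log(2D/r))$. Function values, regularity of the sample functions and moments beyond the second are all unnecessary.

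Several questions remain. Algorithm 2 restarts, whereas stochastic AC-FGM has a single loop, and our results say nothing about that method itself. Our guarantees concern the expected objective gap, so they do not replace the high-probability bounds of [11, 14] or the gradient-mapping bound of [11]. Theorem 2 uses the largest variance met along the trajectory rather than an average. Finally, we do not claim that the dependence on $\kappa$, or the factor $\ell$ in the nonsmooth term, is optimal.
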